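\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Complexity of expectations for SDEs with countably many noises]
{The complexity of computing expectations for jump-diffusion SDEs with countably many noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
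We determine, up to logarithmic factors, the cost of computing expectations of
Lipschitz path functionals of SDEs driven by a countably dimensional Wiener
process and a finite intensity Poisson random measure. The coefficients are
Lipschitz in space and only measurable in time, and the noise may be degenerate.
If the tail of the diffusion coefficient after $M$ columns is of order
$M^{-\kappa}$, then the $\eps$-complexity is $\eps^{-\max\{2,1/\kappa\}}$, whereas
algorithms based on strong approximation need $\eps^{-2-1/\kappa}$. General tails
are covered as well. The upper bound is attained by a multilevel algorithm that
evaluates one random block of columns per step. Its level corrections come from a
new Gaussian integration by parts formula. The lower bounds hold for all adaptive
randomized algorithms.
\newline\newline
\textbf{Key words:} countably dimensional Wiener process, Poisson random measure,
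multilevel Monte Carlo, stochastic localization, lower error bounds, complexity
\newline\newline
\textbf{MSC 2020:} 65C30, 65C05, 68Q25
\end{abstract}
\maketitle

\section{Introduction}
We study the computation of $\E f(X)$, where $f$ is a Lipschitz functional of the
path and $X$ is the $\R^d$-valued solution of
\begin{equation}\label{sde}
\left\{\begin{array}{l}
\displaystyle \rd X(t)=a(t,X(t))\rd t+\sum_{j=1}^\infty b^{(j)}(t,X(t))\rd W_j(t)
+\int_{\mathcal E}c(t,X(t-),y)N(\rd y,\rd t),\quad t\in[0,T],\\
X(0)=\eta.
\end{array}\right.
\end{equation}
Here $W_1,W_2,\ldots$ are independent scalar Wiener processes, and $N$ is an
independent Poisson random measure on $\mathcal E=\R^{d'}\setminus\{0\}$ with
intensity $\nu(\rd y)\rd t$, where $\lambda=\nu(\mathcal E)<\infty$.

Let $\delta(k)$ bound the tail of $b=(b^{(1)},b^{(2)},\ldots)$ after $k$ columns,
and let $M(\eps)$ be the first $k$ with $\delta(k)\le\eps$. Przyby{\l}owicz,
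Sobieraj and St\c{e}pie\'n \cite{PSS} analysed the Euler scheme that uses $M$
columns in each of $n$ steps. For $b,c$ that are $1/2$-H\"older in time it
approximates $X(T)$ in $L^2$ at a cost of order $\eps^{-2}M(\eps)$, and they proved
this to be optimal in their class of algorithms. In their basic example,
$\delta(k)=\Theta(k^{-1/2})$, infinite dimensional noise thus raises the cost from
$\eps^{-2}$ to $\eps^{-4}$. In applications one usually wants an expectation.
Sobieraj \cite{Sob} combined the scheme with the multilevel method of Heinrich
\cite{Hei} and Giles \cite{Gil}, which is, to our knowledge, the best available
result for \eqref{sde}. The product remains, since one path on the finest level
already costs about $\eps^{-2}M(\eps)$. We show that for expectations the product
can be avoided.

The scheme behind our algorithm is simple: each step uses one random block of
columns at one random time. Related sampling ideas are the random batch method
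\cite{JLL}, applied to a diffusion term in \cite{DL}, and the Poisson clock of
\cite{ZZ}, whose strong error bounds need time regularity of the diffusion
coefficient. The difficulty is the variance of the multilevel corrections. A
sampled drift is handled by driving two levels with the same noise \cite{GMSVZ}.
Two schemes that sample different columns of $b$, however, stay at a distance of
order one under this coupling. Multilevel methods for weak schemes were
studied in \cite{BN}, where the increments of two levels are coupled. We use no
coupling for this part. We write the difference of two levels as the mean of a
directional derivative, and then replace the direction by another one that gives
the same mean but hardly moves the path.

The new direction is found by revealing the noise through increasingly accurate
Gaussian observations. This is a discrete form of Eldan's stochastic localization
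\cite{Eld}, in the formulation of \cite{EM}; see \cite{EMZ} for its use in limit
theorems. The dyadic design of the observations is in the spirit of \cite{KMT},
and inequality \eqref{ridge} below is familiar from online ridge regression
\cite{AW}.

The main contributions are the following.
\begin{itemize}
\item An algorithm with error $O(\eps)$ and cost
$O(\eps^{-2}\Lambda(\eps)\log^{12}(1/\eps))$, where
$\Lambda(\eps)=\sup_{\eps\le r\le1}r^2M(r)$ (Theorem \ref{upper}). It needs no
ellipticity, no derivatives and no continuity in time.
\item A lower bound that matches up to the logarithm, for all adaptive randomized
algorithms (Theorems \ref{lower} and \ref{complexity}).
\item The complexity exponent $\max\{2,1/\kappa\}$ for
$\delta(k)=\Theta(k^{-\kappa})$, also in the classes of \cite{PSS,Sob}
(Corollary \ref{poly}). For $\kappa\ge1/2$, infinitely many noises therefore cost
only a power of the logarithm more than one noise.
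\end{itemize}

Section \ref{prelim} fixes the setting. Section \ref{alg} defines the algorithm and
bounds its error. Section \ref{low} contains the lower bounds and the complexity
results, and Section \ref{impl} discusses the arithmetic cost. The proofs of the
standard auxiliary results are in the Appendix.

\section{Preliminaries}\label{prelim}
We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm,
$|x|_\infty=\sup_t|x(t)|$ for paths, and $\|Z\|_p=(\E|Z|^p)^{1/p}$. The operator
$P_k$ keeps the first $k$ columns of $b$. Fix $L>0$ and a positive sequence
$\delta(k)$ decreasing to zero. The class $\mathcal F$ consists of all
$(a,b,c,\eta,f)$, with $a,b,c$ Borel, such that for all $t,x,x',k$:
\begin{enumerate}
\item[(A)] $|a(t,0)|\le L$ and $|a(t,x)-a(t,x')|\le L|x-x'|$;
\item[(B1)] $|b(t,0)|\le L$ and $|b(t,x)-b(t,x')|\le L|x-x'|$;
\item[(B2)] $|b(t,x)-P_kb(t,x)|\le L(1+|x|)\delta(k)$;
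\item[(C)] $\|c(t,0,\cdot)\|_{L^2(\nu)}\le L$ and
$\|c(t,x,\cdot)-c(t,x',\cdot)\|_{L^2(\nu)}\le L|x-x'|$;
\item[(D)] $\eta$ is independent of $(W,N)$ and $\|\eta\|_2\le L$;
\item[(F)] $f$ is a functional on c\`adl\`ag paths, measurable for the cylinder
$\sigma$-field and $1$-Lipschitz for $|\cdot|_\infty$.
\end{enumerate}
For suitable $L$ these conditions are weaker than those of \cite{PSS,Sob}, where $b$
and $c$ are H\"older in time. We put
\[
M(r)=\min\{k\ge1:\delta(k)\le r\},\qquad \Lambda(\eps)=\sup_{\eps\le r\le1}r^2M(r).
\]

An algorithm may use random numbers, including samples from $\nu/\lambda$, and may
choose its evaluations and its stopping time adaptively. A value $a(t,x)$,
$b^{(j)}(t,x)$ or $c(t,x,y)$, or a sample of $\eta$, costs one. A value of $f$ at a
step function costs the number of its pieces. The error is the root mean square
error, the cost is the expected cost, and both are maximized over the input class.
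By $\comp(\eps,\mathcal F)$ we denote the least cost at error at most $\eps$; see
\cite{TWW}.

The letter $K$ denotes constants that depend only on $T,d,\lambda,L$ and on the order
$p$ of the moment in question. Throughout, $\eps\in(0,1/2]$ and
$\Lg=\log_2(1/\eps)$. Moreover, $n$ is a power of two and $J=\log_2(2n)$.

Split each cube of $\eps\mathbb Z^d$ into its $d!$ Kuhn simplices, and interpolate $a$,
$P_{M(\eps)}b$ and $c$ piecewise affinely in $x$. The derivative $D$ of an
interpolant at $x$ is taken on a simplex containing $x$, chosen by a fixed rule.

\begin{fact}\label{interp}
The interpolants satisfy {\rm(A)--(C)} with $K$ in place of $L$. Their values and
derivatives at a point are computed from $d+1$ values of the original functions.
The chain rule for their compositions with locally Lipschitz maps holds almost
everywhere. The corresponding solution $\tilde X$ satisfies
$\||X-\tilde X|_\infty\|_2\le K\eps$.
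\end{fact}

Let $(\Sigma_k)_{k=0}^n$ be a filtration and $\E_k=\E(\,\cdot\,|\Sigma_k)$. We call an
adapted sequence $(\Delta_k)$ of vectors \emph{dominated} by an adapted sequence
$D_k\ge0$ if
\[
|\E_{k-1}\Delta_k|\le KD_{k-1}/n,\qquad
\E_{k-1}|\Delta_k|^p\le KD_{k-1}^p/n\quad\text{for every }p\ge2.
\]
In that case $(|\Delta_k|^2)$ is dominated by $(D_k^2)$.

\begin{lemma}\label{gron}
Let $p\ge2$. The constants below do not depend on the dimension of the vectors.
\begin{itemize}
\item[(i)] If $\Delta$ is dominated by $D$, then
$\E\max_{m\le k}|\sum_{l\le m}\Delta_l|^p\le\frac Kn\sum_{l<k}\E D_l^p$.
\item[(ii)] If $S_k=S_{k-1}+\Delta_k+R_k$ is adapted and $\Delta$ is dominated by $|S|$,
then
\[
\|\max_k|S_k|\|_p\le K\Big\|\max_k\Big|S_0+\sum_{l\le k}R_l\Big|\Big\|_p .
\]
\end{itemize}
\end{lemma}

Finally, a centred Gaussian vector $w$ with $\E|w|^2\le s^2$ satisfies
$\E\exp(|w|^2/(4s^2))\le\sqrt2$. Hence, for at most $Kn^2$ conditionally Gaussian
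vectors $w_i$ with conditional bounds $s_i$ of this kind,
\begin{equation}\label{gmax}
\|\max_i|w_i|/s_i\|_p\le K\sqrt J .
\end{equation}

\section{Random block multilevel Euler algorithm}\label{alg}
In this section $a,b,c$ are the interpolants of Fact \ref{interp}, $X$ is the
corresponding solution, and $M=M(\eps)$. The only exception is Theorem \ref{upper},
which refers to the original data.

\subsection{The scheme}
Put $M_{-1}=0$ and $M_\ell=M(\max\{2^{-\ell},\eps\})$ for $\ell\ge0$. Let $b_\ell$ be
the $d\times M$ matrix that keeps the columns $M_{\ell-1}<j\le M_\ell$ of $b$ and is zero
elsewhere. By (B1) and (B2), $|b_\ell(t,x)|\le K2^{-\ell}(1+|x|)$. Given a time
interval, draw $\theta$ uniformly from it, draw $\ell$ independently with
probabilities $q_\ell=\frac34 4^{-\ell}$, and set
\[
\beta_n(x)=q_\ell^{-1/2}\,\mathbf 1\{4^\ell\le n\}\,b_\ell(\theta,x).
\]
Since $\sum_\ell|b_\ell|^2=|b|^2$, and likewise for differences and derivatives,
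\begin{equation}\label{beta}
\begin{gathered}
|\beta_n(x)|\le K(1+|x|),\qquad \E|\beta_{2n}(x)-\beta_n(x)|^2\le K(1+|x|)^2/n,\\
\E|\beta_n(x)-\beta_n(x')|^2\le K|x-x'|^2,\qquad
|\beta_n(x)-\beta_n(x')|^2\le Kn|x-x'|^2,\\
\E|D\beta_n(x)|^2\le K,\qquad |D\beta_n(x)|^2\le Kn .
\end{gathered}
\end{equation}
Only $O(\Lg)$ blocks are nonempty, and $q_\ell M_\ell\le\Lambda(\eps)$. So one evaluation
of $\beta_n$ has expected cost at most $K\Lg\Lambda(\eps)$.

Sample $\eta$, the $N_T$ jump times and their marks. The jump times cut $[0,T]$ into
\emph{segments}. Divide each segment into $n$ steps of equal length $h\le T/n$. The
scheme $X^n$ starts at $\eta$ and performs in each step
\[
x\mapsto x+h\,a(\theta',x)+\sqrt h\,\beta_n(x)\xi ,
\]
where $\theta'$ is uniform on the step, $\beta_n$ is drawn for the step,
$\xi\sim N(0,I_M)$, and all draws are independent. At a jump time $t$ with mark $y$
it then performs $x\mapsto x+c(t,x,y)$. We regard $X^n$ as a right-continuous step
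function.

To compare $X^n$ with $X^{2n}$ we use a family of intermediate schemes. For step $k$ of
a segment draw $\beta_n^-$ and $\beta_n^+$ independently for its two halves, draw
$\theta'$ for the whole step, and put
\[
\alpha_k(x)=h\,a(\theta',x),\qquad
\sigma_k(x)=\sqrt{h/2}\,[\beta_n^-(x),\beta_n^+(x)]\in\R^{d\times2M}.
\]
Let $s_k$ be a fair random sign, $E_k=s_k\operatorname{diag}(I_M,-I_M)$, and
$\xi_k,\xi_k'\sim N(0,I_{2M})$, all independent. For $\vartheta\in[0,\pi/2]$ set
\begin{equation}\label{Z}
z_k=\cos\vartheta\,\xi_k+\sin\vartheta\,(I+E_k)^{1/2}\xi_k',\qquad
Z_k=Z_{k-1}+\alpha_k(Z_{k-1})+\sigma_k(Z_{k-1})z_k .
\end{equation}
With the same initial value and jumps as before, this defines a step function
$Z^\vartheta$. The matrix $(I+E_k)^{1/2}$ selects one half of the step at random and
multiplies it by $\sqrt2$. Hence $Z^{\pi/2}$ has the law of $X^n$. The other end of the
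family is treated by the usual arguments.

\begin{proposition}\label{sync}
\begin{itemize}
\item[(i)] If $X^{2n}$ uses the same initial value, jumps, pairs $(\theta,\ell)$ and
Gaussian vectors as $Z^0$, then $\||X^{2n}-Z^0|_\infty\|_2\le K\sqrt{J/n}$.
\item[(ii)] $\E f(X^n)\to\E f(X)$ as $n\to\infty$.
\end{itemize}
\end{proposition}

\subsection{The level estimator}
Fix $\vartheta\in(0,\pi/2)$ and a segment. Let $x=Z_0$ be its starting value, $R=1+|x|$ and
$r_j=2^{-j}R/J$. Let $\calD$ be the family of dyadic subintervals of $\{1,\ldots,n\}$,
singletons included, so that each index lies in $J$ of them. Let $\calD_k$ consist of the
at most $J$ maximal members of $\calD$ contained in $\{1,\ldots,k\}$. Draw independent
$B_I^j\sim N(0,I_d)$ for $I\in\calD$ and $1\le j\le J$. Define noisy Picard iterates by
$Y_k^0=x$ and
\begin{equation}\label{Y}
Y_k^j=x+\sum_{l\le k}\big(\alpha_l(Y_{l-1}^{j-1})+\sigma_l(Y_{l-1}^{j-1})z_l\big)
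+r_j\cos\vartheta\sum_{I\in\calD_k}B_I^j .
\end{equation}
Stack the matrices $r_i^{-1}\mathbf 1_I(l)\,\sigma_l(Y_{l-1}^{i-1})$, for $1\le i\le j$ and
$I\in\calD$, into a matrix $\mathsf a_l^j$ with $2M$ columns. Stack the $B_I^i$ in the same
order into $B^{\le j}$. Write $\xi=(\xi_1,\ldots,\xi_n)\in\R^{2Mn}$. Let $\iota_k$ be the
embedding of $\R^{2M}$ as the $k$th block, and let $\Pi_k$ be the projection onto the first
$k$ blocks. Put
\begin{gather*}
A_k^j=[\mathsf a_1^j,\ldots,\mathsf a_k^j,0,\ldots,0],\qquad O_k^j=B^{\le j}+A_k^j\xi,\qquad
C_k^j=\Pi_k\big(I+(A_k^j)^TA_k^j\big)^{-1},\\
u_k^j=C_k^j\iota_k,\qquad \mu_k^j=(A_k^ju_k^j)^TO_k^j .
\end{gather*}
The boundary conventions are $C_k^0=\Pi_k$, $\mu_k^{-1}=\mu_k^0=0$, $C_k^{J+1}=0$ and
$\mu_k^{J+1}=\xi_k$. Our direction is
\begin{equation}\label{v}
v=\sum_{k=1}^nv_k,\qquad v_k=\sum_{j=0}^Ju_k^jE_k(\mu_k^{j+1}-\mu_k^{j-1})\in\R^{2Mn}.
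\end{equation}
Do this on every segment. Let $U$ be the derivative of the step function $Z^\vartheta$,
as a function of all the $z_k$, in the direction given by all the vectors $v$. It is
computed by the chain rule along \eqref{Z} and the jumps.

Now draw $\vartheta$ with density $\sin\vartheta$ on $(0,\pi/2)$. Identify step functions on the
grid of $Z^\vartheta$ with vectors in $\R^Q$. Draw $\Gamma\sim N(0,I_Q)$, and put
$\varsigma=\eps^2Q^{-1/2}$ and $\tau=\eps^4Q^{-3/2}$. The level estimator is
\begin{equation}\label{Delta}
\mathsf D_n=f(X^{2n})-f(Z^0)
-\frac{f(Z^\vartheta+\varsigma\Gamma+\tau U)-f(Z^\vartheta+\varsigma\Gamma)}{\tau},
\end{equation}
with $X^{2n}$ and $Z^0$ coupled as in Proposition \ref{sync}. Let $n_*$ be the least power of
two with $n_*\ge\eps^{-2}\Lg^8$, and let $\mathsf m_n=\lceil\Lg n_*/n\rceil$. The algorithm
returns
\[
\mathcal A_\eps=\big(\text{mean of $\mathsf m_1$ copies of }f(X^1)\big)
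+\sum_{n=1,2,4,\ldots,n_*/2}\big(\text{mean of $\mathsf m_n$ copies of }\mathsf D_n\big),
\]
where all copies are independent.

\begin{theorem}\label{upper}
For every input in $\mathcal F$ and every $\eps\in(0,1/2]$ we have
$\|\mathcal A_\eps-\E f(X)\|_2\le K\eps$. The cost of $\mathcal A_\eps$ is at most
$K\eps^{-2}\Lambda(\eps)\log^{12}(1/\eps)$.
\end{theorem}

The proof rests on two properties of $U$. Given the jump times, let $\phi$ be $f$ viewed as
a function on $\R^Q$, and let $\phi_\varsigma(x)=\E\phi(x+\varsigma\Gamma)$.

\begin{proposition}\label{mean}
Conditionally on the jump times, for every $\varsigma>0$,
\[
\E\phi_\varsigma(Z^{\pi/2})-\E\phi_\varsigma(Z^0)
=\int_0^{\pi/2}\sin\vartheta\;\E\big[\nabla\phi_\varsigma(Z^\vartheta)\cdot U\big]\rd\vartheta .
\]
\end{proposition}

\begin{proposition}\label{size}
For every $\vartheta\in(0,\pi/2)$ we have $\||U|_\infty\|_2\le KJ^4n^{-1/2}$.
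\end{proposition}

\subsection{Error analysis}
We work on one segment, conditionally on the jump times and on the past of the segment.
Let $\Sigma_k$ be generated by all $B_I^j$ and by the draws of steps $1,\ldots,k$. Put
\[
H_k=D\alpha_k(Z_{k-1})+D\sigma_k(Z_{k-1})z_k,\qquad
\Phi_{m,l}=(\Id+H_m)\cdots(\Id+H_{l+1}),\qquad \Phi_{l,l}=\Id .
\]
The Jacobian $G_m=\partial Z_m/\partial z$ has $l$th block $\Phi_{m,l}\sigma_l(Z_{l-1})$ for
$l\le m$, and its other blocks vanish. Given the other draws of step $k$, the vector $z_k$
is centred Gaussian with covariance at most $2I$. Therefore \eqref{beta} gives the
following dominations.
\begin{itemize}
\item $H_k$ is dominated by $1$, and $Z_k-Z_{k-1}$ is dominated by $1+|Z|$.
\item For adapted $Y,Y'$, the difference of $\alpha_k(\cdot)+\sigma_k(\cdot)z_k$ at $Y_{k-1}$
and at $Y'_{k-1}$ is dominated by $|Y-Y'|$.
\item $|\sigma_k(Y_{k-1})-\sigma_k(Y'_{k-1})|^2$ is dominated by $|Y-Y'|^2$.
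\end{itemize}
By Lemma \ref{gron}, $\|\max_k|Z_k|\|_p\le KR$. For adapted matrices $N_l$, apply Lemma
\ref{gron}(ii) to $S_m=(\mathbf 1\{l\le m\}\Phi_{m,l}N_l)_l$. This gives
\begin{equation}\label{prop}
\Big\|\max_m\Big(\sum_{l\le m}|\Phi_{m,l}N_l|^2\Big)^{1/2}\Big\|_p
\le K\Big\|\Big(\sum_l|N_l|^2\Big)^{1/2}\Big\|_p .
\end{equation}

For fixed $k$, let $\mathcal H^0$ be generated by all the draws that define $Z^\vartheta$,
on all segments, except $\xi_1,\ldots,\xi_k$ of the present one. Put
$\mathcal H^j=\mathcal H^0\vee\sigma(O_k^j)$ for $1\le j\le J$, and
$\mathcal H^{J+1}=\mathcal H^J\vee\sigma(\Pi_k\xi)$.

\begin{lemma}\label{post}
For $1\le j\le J$ the matrix $A_k^j$ is $\mathcal H^{j-1}$-measurable. For $0\le j\le J+1$, given
$\mathcal H^j$, the vector $\Pi_k\xi$ is Gaussian with covariance $C_k^j$, and the mean of
$\xi_k$ is $\mu_k^j$. For $j\le J$, given $\mathcal H^j$, the vector
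$w=\E(\Pi_k\xi\,|\,\mathcal H^{j+1})-\E(\Pi_k\xi\,|\,\mathcal H^j)$ is centred Gaussian with
covariance $C_k^j-C_k^{j+1}$, and $\Pi_k\xi-w$ is Gaussian and independent of $w$.
\end{lemma}
\begin{proof}
Let $m\le k$ and $I\in\calD_m$. The $(j,I)$ component of $O_k^j$ is
$B_I^j+r_j^{-1}\sum_{l\in I}\sigma_l(Y_{l-1}^{j-1})\xi_l$. Multiply by $r_j\cos\vartheta$ and sum over
$I\in\calD_m$. The result is the part of \eqref{Y} that contains $\xi$ and $B$ explicitly. By
induction on $j$, the variables $Y_m^j$ with $m\le k$ are $\mathcal H^j$-measurable, and
$A_k^j$ is $\mathcal H^{j-1}$-measurable. Thus each stage observes a known linear image of
$\Pi_k\xi$ with fresh standard Gaussian noise, and the last stage reveals $\Pi_k\xi$. The claims
are the formulas of Gaussian conditioning.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mean}]
Write $F(z)=\phi_\varsigma(Z^\vartheta)$. It is locally Lipschitz in $z$, and $F$ and $\nabla F$ are
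square integrable, uniformly in $\vartheta$. Given the signs, $z$ has a density for
$\vartheta<\pi/2$, and
\[
\operatorname{Cov}(\partial_\vartheta z_k,z_k)=\sin\vartheta\cos\vartheta\,E_k
=\operatorname{Cov}(\sin\vartheta\,E_k\xi_k,z_k).
\]
So $\partial_\vartheta z_k$ and $\sin\vartheta\,E_k\xi_k$ have the same conditional mean given $z$ and
the signs. The left side of the proposition therefore equals the integral of
$\sin\vartheta\sum\E[\nabla F\cdot\iota_kE_k\xi_k]$, where the sum runs over all segments and steps.
It remains to show, for each of them, that
\begin{equation}\label{ibp}
\E[\nabla F\cdot\iota_kE_k\xi_k]=\E[\nabla F\cdot v_k].
\end{equation}
Put $\Theta^j=\mu_k^j\cdot E_k\mu_k^j+\tr(E_k\iota_k^TC_k^j\iota_k)$. With $w$ as in Lemma
\ref{post}, we have $\mu_k^{j+1}=\mu_k^j+\iota_k^Tw$ and
\[
\Theta^{j+1}-\Theta^j=w\cdot\iota_kE_k(\mu_k^j+\mu_k^{j+1})
-\tr\big(E_k\iota_k^T(C_k^j-C_k^{j+1})\iota_k\big).
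\]
Integrate by parts in $w$, conditionally on $\mathcal H^j$. The derivative of $\mu_k^{j+1}$ cancels
the trace, and $\nabla_\xi F=\cos\vartheta\,\nabla F$. Hence
\[
\E[F(\Theta^{j+1}-\Theta^j)]
=\cos\vartheta\;\E\big[\nabla F\cdot(C_k^j-C_k^{j+1})\iota_kE_k(\mu_k^j+\mu_k^{j+1})\big].
\]
Sum over $0\le j\le J$. After summation by parts the right side is
$\cos\vartheta\,\E[\nabla F\cdot v_k]$. The left side is
$\E[F(\xi_k\cdot E_k\xi_k-\tr E_k)]$, which equals $\cos\vartheta\,\E[\nabla F\cdot\iota_kE_k\xi_k]$ by
integration by parts in $\xi_k$. This proves \eqref{ibp}.
\end{proof}

The $j$th term of \eqref{v} has two factors. The next two lemmas show that one grows like
$2^j$ and that the effect of the other on the path decays like $2^{-j}$.

\begin{lemma}\label{means}
For $p\ge2$,
\begin{align}
\|\max_k|Y_k^j-Z_k|\|_p&\le K2^{-j}R,&&0\le j\le J,\label{picard}\\
\|\max_k|\mu_k^j-\mu_k^{j-1}|\|_p&\le KJ^22^jn^{-1/2},&&1\le j\le J.\label{mu}
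\end{align}
\end{lemma}
\begin{proof}
Let $e_j(k)=\E\max_{l\le k}|Y_l^j-Z_l|^p$, so that $e_0(k)\le KR^p$. By \eqref{gmax}, the maximum
over $k$ of the last term in \eqref{Y} has $L^p$-norm at most $Kr_jJ$. Lemma \ref{gron}(i) gives
\[
e_j(k)\le\frac{K_1}n\sum_{l<k}e_{j-1}(l)+K_12^{-jp}R^p .
\]
Induction on $j$ yields $e_j(k)\le K2^{-jp}R^p\exp(2^{p+1}K_1k/n)$, which is \eqref{picard}.
In particular $\Xi=1+\max_{j,k}|Y_k^j|$ satisfies $\|\Xi\|_p\le KR$ for all $p$.

By Lemma \ref{post}, $\mu_k^j-\mu_k^{j-1}$ is conditionally centred Gaussian with covariance
\[
\iota_k^T(C_k^{j-1}-C_k^j)\iota_k\preceq I-\iota_k^TC_k^j\iota_k\preceq(\mathsf a_k^j)^T\mathsf a_k^j .
\]
Here we used $I-(I+A^TA)^{-1}\preceq A^TA$. By the first bound in \eqref{beta},
\[
|\mathsf a_k^j|^2\le KJ\sum_{i\le j}r_i^{-2}\,\Xi^2/n\le KJ^34^j(\Xi/R)^2/n .
\]
Now \eqref{gmax} and H\"older's inequality give \eqref{mu}.
\end{proof}

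\begin{lemma}\label{resid}
For $p\ge4$ and $0\le j\le J$,
\[
\Big\|\max_m\Big(\sum_{k=1}^n|G_mu_k^j|^2\Big)^{1/2}\Big\|_p\le K2^{-j}R\sqrt J .
\]
\end{lemma}
\begin{proof}
For $j=0$ the sum is $|G_m|^2$, and the claim follows from \eqref{prop} with
$N_l=\sigma_l(Z_{l-1})$. Let $j\ge1$, and omit $j$ from $A,C,u$. On the first $k$ blocks $C_k$ is
invertible, and the leading $k-1$ blocks of its inverse form the inverse of $C_{k-1}$. The
Schur complement formula gives
\[
C_k-C_{k-1}=u_k(\iota_k^TC_k\iota_k)^{-1}u_k^T\succeq u_ku_k^T,
\]
where $C_0=0$. Hence $\sum_ku_ku_k^T\preceq C_n$. Moreover,
$\binom I{A_n}C_n\binom I{A_n}^T$ is an orthogonal projection, and
$G_m=[G_m-SA_n,\,S]\binom I{A_n}$ for every matrix $S$ of suitable size. It follows that
\begin{equation}\label{ridge}
\sum_k|G_mu_k|^2\le\tr(G_mC_nG_m^T)\le|G_m-SA_n|^2+|S|^2 .
\end{equation}
This holds pointwise, so $S$ may depend on $m$ and on all the draws.

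Let $e(I)$ be the right endpoint of $I\in\calD$ and $I^+$ its parent. Define
\[
\varphi_I=\begin{cases}
\Phi_{m,e(I)},&I\in\calD_m,\\
\Phi_{m,e(I)}-\Phi_{m,e(I^+)},&I^+\subset\{1,\ldots,m\},\\
0,&\text{otherwise}.
\end{cases}
\]
Then $\sum_{I\ni l}\varphi_I=\mathbf 1\{l\le m\}\Phi_{m,l}$. Let $S$ have the block $r_j\varphi_I$ in
position $(j,I)$ and zeros elsewhere. We obtain
\[
|G_m-SA_n|^2=\sum_{l\le m}\big|\Phi_{m,l}\big(\sigma_l(Z_{l-1})-\sigma_l(Y_{l-1}^{j-1})\big)\big|^2 .
\]
By \eqref{prop}, Lemma \ref{gron}(i) and \eqref{picard},
$\|\max_m|G_m-SA_n|\|_p\le K2^{-j}R$.

To bound $S$, put $N_I=\Phi_{e(I),e(I)-|I|}-\Id$ and
\[
\mathcal W=\max_m\sum_{I\in\calD,\ I\subset\{1,\ldots,m\}}|\Phi_{m,e(I)}N_I|^2 .
\]
By Lemma \ref{gron}, $\E_{e(I)-|I|}|N_I|^q\le K|I|/n$ for every $q\ge2$. So for the intervals of a
given length the variables $|N_I|^2$ are dominated by $1$, with $n/|I|$ in place of $n$. Their
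sum is thus bounded in $L^{p/2}$. There are $J$ lengths, and \eqref{prop} gives
$\|\mathcal W\|_{p/2}\le KJ$.

In the second case of its definition, $\varphi_I$ is zero for a right child. For a left child
with sibling $I'$ it equals $\Phi_{m,e(I')}N_{I'}$. In the first case,
$\varphi_I=\Id+\sum\Phi_{m,e(I')}N_{I'}$, summed over the $I'\in\calD_m$ to the right of $I$. Hence
\[
|S|^2\le r_j^2\big(\mathcal W+2J(d+J\mathcal W)\big)\le K4^{-j}R^2(1+\mathcal W).
\]
Inserting both bounds into \eqref{ridge} ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{size}]
\emph{Step 1: a square function.} Let $\mathcal V=\max_m\sum_k|G_mv_k|^2$. We claim that
\begin{equation}\label{V}
\|\mathcal V^{1/2}\|_4\le y:=KJ^{7/2}Rn^{-1/2}.
\end{equation}
The term $G_mu_k^JE_k\xi_k$ needs care, because $\xi_k$ may have a large dimension. For $m\ge k$,
\begin{equation}\label{Gk}
G_mu_k^j=\Phi_{m,k}G_ku_k^j,\qquad G_k=(\Id+H_k)G_{k-1}+\sigma_k(Z_{k-1})\iota_k^T .
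\end{equation}
So for every $m$ the rows of $G_mu_k^J$ lie in the span of the rows of
$G_{\min\{m,k-1\}}u_k^J$ and $\sigma_k(Z_{k-1})\iota_k^Tu_k^J$. This space has dimension at most $2d$
and, together with $E_k$, is independent of $\xi_k$. Projecting $E_k\xi_k$ onto it and using
\eqref{gmax}, we get
\[
|G_mu_k^JE_k\xi_k|\le|G_mu_k^J|\,\chi\quad\text{for all }m,k,\qquad\|\chi\|_8\le K\sqrt J .
\]
Put $\rho_j=\max_k|\mu_k^{j+1}-\mu_k^{j-1}|$ for $j<J$, and $\rho_J=\chi+\max_k|\mu_k^{J-1}|$. By
\eqref{mu} and $2^J=2n$, we have $\|\rho_j\|_8\le KJ^22^jn^{-1/2}$ for all $j\le J$. Since
\[
\mathcal V^{1/2}\le\sum_{j=0}^J\rho_j\max_m\Big(\sum_k|G_mu_k^j|^2\Big)^{1/2},
\]
H\"older's inequality and Lemma \ref{resid} give \eqref{V}.

We now split $G_mv=\sum_{k\le m}G_mv_k+\sum_{k>m}G_mv_k$. We use that $v_k=s_k\tilde v_k$, where
$\tilde v_k$ is determined by $\Sigma_{k-1}$, $\sigma_k$ and $\xi_k$. In particular, $\tilde v_k$ does not
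depend on $s_k$ or $\xi_k'$.

\emph{Step 2: the terms with $k\le m$.} Let $V_k=G_kv_k$. By \eqref{Gk}, $G_k$ depends on
$(s_k,\xi_k')$ only through $(I+E_k)^{1/2}\xi_k'$, and it does so affinely. Averaging first over
$\xi_k'$ and then over $s_k$ gives $\E_{k-1}V_k=0$. The sum
$S_m=\sum_{k\le m}G_mv_k$ satisfies $S_m=S_{m-1}+H_mS_{m-1}+V_m$. By Lemma \ref{gron}(ii) and Doob's
inequality,
\[
\E\max_m|S_m|^2\le K\sum_k\E|V_k|^2 .
\]
For every $w\in\R^d$,
\[
\E_{l-1}|(\Id+H_l)w|^2\ge|w|^2+2w\cdot(\E_{l-1}H_l)w\ge(1-K_2/n)|w|^2 .
\]
If $n\ge2K_2$, then iterating gives
$\E|V_k|^2\le K\E|\Phi_{n,k}V_k|^2=K\E|G_nv_k|^2$. If $n<2K_2$, we simply use $|V_k|^2\le\mathcal V$. In
both cases $\sum_k\E|V_k|^2\le K\E\mathcal V\le Ky^2$.

\emph{Step 3: the terms with $k>m$.} Fix $m$, a coordinate $i$ and $\gamma>0$, and put
$g_k=(G_m\tilde v_k)_i$ for $k>m$. The sign $s_k$ is independent of $\Sigma_{k-1}$ and $g_k$, so
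\[
\E\exp\Big(\pm\gamma\sum_{k>m}s_kg_k-\frac{\gamma^2}2\sum_{k>m}g_k^2\Big)\le1 .
\]
Let $\mathcal S$ be the sum of these exponentials over $m$, $i$ and both signs. Then
$\E\mathcal S\le2d(n+1)$, and hence $\|\log^+\mathcal S\|_2\le KJ$. Furthermore,
\[
\max_m\Big|\sum_{k>m}G_mv_k\Big|\le\sqrt d\,\Big(\frac\gamma2\mathcal V+\frac1\gamma\log^+\mathcal S\Big).
\]
Take $\gamma=\sqrt J/y$. By \eqref{V}, the right side has $L^2$-norm at most $K\sqrt J\,y$. Together with
Step 2 this gives
\begin{equation}\label{seg}
\|\max_m|G_mv|\|_2\le KJ^4(1+|x|)n^{-1/2}.
\end{equation}

\emph{Step 4: all segments.} The path $U$ is a sum of $N_T+1$ contributions, one from each
segment. A contribution vanishes before its segment and is bounded by \eqref{seg} on it.
Afterwards it is multiplied by the matrices $\Id+H_k$ of later steps and $\Id+Dc$ of later jumps.
By Lemma \ref{gron}(ii) and (C), each later segment or jump increases its $L^2$-norm by a factor of
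at most $K$. The same holds for $1+|Z^\vartheta|$. Given the jump times, therefore,
\[
\||U|_\infty\|_2\le K^{N_T+1}J^4n^{-1/2}.
\]
Since $N_T$ is a Poisson variable, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
The difference quotient in \eqref{Delta} is bounded by $|U|_\infty$. So Propositions \ref{sync}(i)
and \ref{size} give
\[
\E\mathsf D_n^2\le KJ^8/n .
\]
We have $|\phi_\varsigma-\phi|\le\varsigma\sqrt Q=\eps^2$, and the Hessian of $\phi_\varsigma$ has operator norm
at most $1/\varsigma$. The mean of the quotient over $\Gamma$ thus differs from
$\nabla\phi_\varsigma(Z^\vartheta)\cdot U$ by at most $\tau Q|U|_\infty^2/\varsigma=\eps^2|U|_\infty^2$. By
Proposition \ref{mean},
\[
\big|\E\mathsf D_n-\big(\E f(X^{2n})-\E f(X^n)\big)\big|\le K\eps^2 .
\]
Next, let $\varsigma\to0$ in Proposition \ref{mean}, using
$|\nabla\phi_\varsigma\cdot U|\le|U|_\infty$. This yields $|\E f(X^{2n})-\E f(X^n)|\le KJ^4n^{-1/2}$ for every
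$n$. Summing over the dyadic levels and using Proposition \ref{sync}(ii), we get
\begin{equation}\label{bias}
|\E f(X)-\E f(X^n)|\le KJ^4n^{-1/2}.
\end{equation}

For $n\le n_*$ we have $J\le K\Lg$, and there are $O(\Lg)$ such levels. By Fact \ref{interp} and
\eqref{bias}, the bias of $\mathcal A_\eps$ for the original equation is at most
$K(\eps+\eps^2\Lg+\Lg^4n_*^{-1/2})\le K\eps$. Its variance is at most
\[
\frac K{\mathsf m_1}+K\sum_n\frac{\Lg^8}{n\mathsf m_n}\le\frac{K\Lg^8}{n_*}\le K\eps^2 .
\]
One copy of $\mathsf D_n$ evaluates the coefficients along $O(J)$ paths and evaluates $f$ four times.
Its expected cost is at most $KnJ\Lg\Lambda(\eps)$. The total cost is therefore at most
$Kn_*\Lg^4\Lambda(\eps)\le K\eps^{-2}\Lambda(\eps)\Lg^{12}$.
\end{proof}

\section{Lower error bounds and complexity}\label{low}
The arguments here follow the classical method of randomizing the input; see \cite{TWW}. We always
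take $c=0$, $\eta=0$ and $f(x)=|x_1(T)|$, and the coefficients do not depend on $x$. Let
$\mathcal G\subset\mathcal F$ be the class of such inputs for which, in addition, $b$ does not depend on $t$.
For a suitable $L$, these equations lie in the classes of \cite{PSS,Sob}, whatever the H\"older exponents.

Let $k\ge1$ and $\gamma\in(0,1/4]$, and divide $[0,T]$ into finitely many equal cells. Under
$\mathbb P_\pm$, each cell is independently active with probability $p_\pm=1/2\pm\gamma$, and each
active cell gets a uniform label from $\{1,\ldots,k\}$. Let $g_j$ be the indicator of the union of the
active cells with label $j$.

\begin{lemma}\label{test}
Suppose that a randomized adaptive procedure uses values $g_j(t)$ to identify the sign, with error
probability at most $1/4$ under each law. Then its expected number of evaluations under
$\mathbb P_+$ is at least $k/(K\gamma^2)$.
\end{lemma}
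\begin{proof}
Consider an evaluation whose answer is not determined by the earlier ones, in a cell where
$i\le k-1$ labels have been excluded. The answer equals $1$ with conditional probability
$\pi_\pm=p_\pm/(k-ip_\pm)$. We have $1/(4k)\le\pi_\pm\le3/4$ and $\pi_+-\pi_-\le32\gamma/k$. So the
conditional relative entropy of the answer is at most
\[
\frac{(\pi_+-\pi_-)^2}{\pi_-(1-\pi_-)}\le K\gamma^2/k .
\]
By the chain rule, the relative entropy of the two laws of the whole record is at most
$K\gamma^2/k$ times the expected number of evaluations. Their total variation distance is at least
$1/2$, and Pinsker's inequality completes the proof.
\end{proof}

\begin{theorem}\label{lower}
For $\eps\in(0,1/2]$,
\[
\comp(\eps/K,\mathcal F)\ge\eps^{-2}\Lambda(\eps)/K,\qquad
\comp(\eps/K,\mathcal G)\ge(\eps^{-2}+M(\eps))/K .
\]
\end{theorem}
\begin{proof}
Let $\hat p$ be the fraction of active cells, and let $e_1$ be the first unit vector. We take so many
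cells that $|\hat p-p_\pm|\le\gamma/2$ with $\mathbb P_\pm$-probability at least $0.9$.

First let $k=1$, $\gamma=\eps/4$, $b=0$ and $a=Lg_1e_1$. Then $\E f(X)=LT\hat p$. On the two likely
events these values are separated by $LT\eps/4$. By Chebyshev's inequality, an algorithm with error
at most a tenth of this gap identifies the sign with error probability at most $0.14$. Lemma
\ref{test} gives the bound $\eps^{-2}/K$ in $\mathcal G$.

Next let $r\in[\eps,1]$ with $M(r)\ge2$, and put $k=M(r)-1$ and $\gamma=\eps/(4r)$. Take $a=0$,
$b^{(j)}=Lrg_je_1$ for $j\le k$, and $b^{(j)}=0$ for $j>k$. At each time at most one column is nonzero, and
$r<\delta(i)$ for $i\le k$. So this input belongs to $\mathcal F$. Now
$\E f(X)=Lr\sqrt{2T\hat p/\pi}$, and the gap is at least $r\gamma/K$, which is of order $\eps$. Lemma
\ref{test} gives the bound $r^2M(r)\eps^{-2}/K$. If $M(r)=1$, this bound follows from the previous
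paragraph. Taking the supremum over $r$ proves the first claim.

Finally let $k=M(\eps)-1\ge1$ and $a=0$. Compare $b=0$ with the $k$ inputs in $\mathcal G$ whose only
nonzero column is $b^{(j)}\equiv L\eps e_1$, for some $j\le k$. The values of $\E f(X)$ are $0$ and
$g=L\eps\sqrt{2T/\pi}$. Suppose that the error is at most $g/10$ and that the expected cost at $b=0$ is
below $k/4$. Then at $b=0$ some column $j\le k$ is evaluated with probability below $1/4$, and the
output is below $g/2$ with probability at least $0.96$. So for the $j$th input the output is below $g/2$
with probability at least $0.71$. This contradicts the error bound.
\end{proof}

\subsection{Complexity bounds}
Theorems \ref{upper} and \ref{lower} combine into our main result.

\begin{theorem}\label{complexity}
There are $K,\eps_0>0$, depending only on $T,d,\lambda,L$, such that for every sequence $\delta$ and every
$\eps\in(0,\eps_0)$,
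\[
K^{-1}\eps^{-2}\Lambda(K\eps)\le\comp(\eps,\mathcal F)\le K\eps^{-2}\Lambda(\eps/K)\log^{12}(1/\eps).
\]
\end{theorem}

If $\delta(k)=\Theta(k^{-\kappa})$, then $\eps^{-2}\Lambda(\eps)$ and $\eps^{-2}+M(\eps)$ are of the same
order. Hence the bound for $\mathcal G$ is sharp as well.

\begin{corollary}\label{poly}
Let $\delta(k)=\Theta(k^{-\kappa})$ with $\kappa>0$. For every class $\mathcal F'$ with
$\mathcal G\subset\mathcal F'\subset\mathcal F$,
\[
\comp(\eps,\mathcal F')=\Omega\big(\eps^{-\max\{2,1/\kappa\}}\big),\qquad
\comp(\eps,\mathcal F')=O\big(\eps^{-\max\{2,1/\kappa\}}\log^{12}(1/\eps)\big).
\]
\end{corollary}

\begin{remark}
The examples of \cite{PSS} have columns of size $j^{-\alpha}$ with $\alpha\ge1$, so that
$\kappa=\alpha-1/2$. The cost of strong approximation found there is $\eps^{-4\alpha/(2\alpha-1)}$. By
Corollary \ref{poly}, expectations cost $\eps^{-2}$, up to logarithms, for all these $\alpha$. The upper bound
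remains valid in the model of \cite{PSS}, where only $P_kb$ can be evaluated, at cost $k$. Indeed, we charged
$M_\ell$ for the block $b_\ell$.
\end{remark}

\begin{remark}
For a finite dimensional Wiener process $\Lambda$ is bounded. Theorem \ref{upper} then gives the cost
$\eps^{-2}$, up to logarithms, for a diffusion coefficient that is only measurable in time. In contrast, the
strong error for $\varrho$-H\"older dependence on time is at least of order $n^{-\varrho}$ \cite{PSS}, and
$\varrho$ may be arbitrarily small.
\end{remark}

\begin{remark}
The bound \eqref{bias} is uniform in $f$. So the law of the single path $X^{n_*}$ is within $K\eps$ of the
law of $X$ in the Kantorovich distance on path space. This path costs $O(\eps^{-2}\Lambda(\eps)\Lg^9)$.
\end{remark}

\section{Implementation issues}\label{impl}
The large matrices in \eqref{v} need not be formed, and zero columns can be ignored. Fix $j$ and put
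$\mathsf P_k=(I+A_kA_k^T)^{-1}$. For $y=(y_1,\ldots,y_n)\in\R^{2Mn}$,
\[
\mu_k=\mathsf a_k^T\mathsf P_k(B+A_k\xi),\qquad u_k^Ty=y_k-\mathsf a_k^T\mathsf P_kA_ky .
\]
Here $\mathsf P_k(B+A_ky)$ is the posterior mean of a vector $\psi\sim N(B,I)$, given the observations
$y_l=\mathsf a_l^T\psi+\text{standard noise}$ for $l\le k$. Step $k$ involves only the at most $dJ^2$ coordinates
of $\psi$ whose intervals contain $k$. Coordinates of finished intervals are never used again. So both
formulas are evaluated by a Kalman filter with state dimension at most $dJ^2$. The $j$th part of $v$ is
obtained by applying the transpose of $y\mapsto(u_k^Ty)_k$, which takes one backward pass. The number of
arithmetic operations thus exceeds the bound of Theorem \ref{upper} only by a power of $\Lg$. We have not
carried out numerical experiments.

\section{Conclusions}
Up to logarithms, expectations for \eqref{sde} have complexity $\eps^{-2}\Lambda(\eps)$. For polynomial
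tails this is the sum $\eps^{-2}+M(\eps)$, in place of the product that arises in strong approximation. The
exponent $12$ of the logarithm has not been optimized, and its true value remains open. Our constants
depend on $d$, so infinite dimensional state spaces are not covered.

\section{Appendix}
\begin{proof}[Proof of Fact \ref{interp}]
On a Kuhn simplex, each partial derivative of the interpolant is a difference quotient along a lattice
edge. So interpolating an $L$-Lipschitz map with values in a Hilbert space gives a
$\sqrt dL$-Lipschitz map, at uniform distance at most $\sqrt dL\eps$ from the original. We apply this in
$\R^d$, $\ell^2(\R^d)$ and $L^2(\nu;\R^d)$. Interpolation commutes with $P_k$ and forms convex combinations,
which gives (B2). The chain rule holds because two locally Lipschitz maps have the same derivative
almost everywhere on the set where they agree. Finally, the coefficients change by at most
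$K\eps(1+|x|)$, so the last claim follows from the inequalities of Doob and Gronwall.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gron}]
Put $d_l=\Delta_l-\E_{l-1}\Delta_l$. The Burkholder--Rosenthal inequality in Hilbert space \cite{Pin} states that
\[
\E\max_{m\le k}\Big|\sum_{l\le m}d_l\Big|^p
\le K\,\E\Big(\sum_{l\le k}\E_{l-1}|d_l|^2\Big)^{p/2}+K\sum_{l\le k}\E|d_l|^p ,
\]
with $K$ depending only on $p$. Apply H\"older's inequality to the first term and to the sum of the
conditional means. This gives (i). Part (ii) follows from (i) and the discrete Gronwall lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sync}]
Condition on the jump times. As in Step 4 above, bounds on single segments combine at the price of a
factor $K^{N_T+1}$, which is square integrable.

(i) Let $x$ be the value of $X^{2n}$ at the beginning of step $k$. Write its increment over the two half
steps as $\alpha_k(x)+\sigma_k(x)\xi_k+R_k$. The remainder $R_k$ comes from three changes:
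\begin{itemize}
\item the drift is sampled at other random times;
\item $\beta_n$ is replaced by $\beta_{2n}$;
\item the second half step uses the updated state in place of $x$.
\end{itemize}
The first two parts are centred. By \eqref{beta},
\[
|\E_{k-1}R_k|\le K(1+|x|)n^{-3/2},\qquad\E_{k-1}|R_k|^2\le K(1+|x|)^2n^{-2}.
\]
By Doob's inequality, the maximum of the partial sums of $R_k$ has $L^2$-norm $O(n^{-1/2})$. Lemma
\ref{gron}(ii) gives the same bound for $X^{2n}-Z^0$ on the coarse grid. By \eqref{beta} and \eqref{gmax},
the largest half step increment has $L^2$-norm $O(\sqrt{J/n})$.

(ii) Let $n'$ be a power of two. Let $X^{n,n'}$ be the scheme with $n$ steps per segment whose increment from
$x$ is the sum of the $n'$ corresponding increments of $X^{nn'}$, all evaluated at $x$. Let $X^{n,\infty}$ be the
scheme with increments $\int a(t,x)\rd t+\int b(t,x)\rd W(t)$. By the first bound in \eqref{beta}, the oscillation
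of $X^{nn'}$ over one of the $n$ steps, started from $x$, has fourth moment at most $K(1+|x|)^4n^{-2}$. The same
holds for $X$. The argument of (i) then gives
\[
\||X^{nn'}-X^{n,n'}|_\infty\|_2+\||X-X^{n,\infty}|_\infty\|_2\le Kn^{-1/4}.
\]
Fix $n$ and $x$, and let $n'\to\infty$. Given the sampled times and blocks, an increment of $X^{n,n'}$ is Gaussian.
By Chebyshev's inequality its mean and covariance converge in probability to $\int a(t,x)\rd t$ and
$\int bb^T(t,x)\rd t$. Its second moment is bounded, so its law converges in the Kantorovich distance to that of the
increment of $X^{n,\infty}$. The one-step maps are Lipschitz in $L^2$, uniformly in $n'$. Backward induction over the
steps and dominated convergence give $\E f(X^{n,n'})\to\E f(X^{n,\infty})$. Hence
\[
\limsup_{n'\to\infty}|\E f(X^{nn'})-\E f(X)|\le Kn^{-1/4}
\]
for every $n$, which proves (ii).
\end{proof}

\end{document}
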